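# How Many Heads Does Deep Exploration Need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exploration by an ensemble of randomized value functions, the scheme behind Bootstrapped DQN with randomized priors. Each of $m$ heads is fitted to its own, permanently perturbed copy of the data, and one randomly chosen head controls each episode. We determine, up to logarithmic factors, how many heads this scheme needs in tabular MDPs with $S$ states. With $\tilde O(S)$ heads, regardless of the number of actions, its regret over $K$ episodes scales as $\sqrt K$. With fewer than $S/\mathrm{polylog}(S)$ heads, no noise level achieves this rate, even with at most two actions per state.

## 1 Introduction

A popular way to explore in reinforcement learning is to train several value functions, called *heads*, and let them take turns. Each head starts from its own random prior, sees its own noisy version of the rewards, and acts greedily. The hope is that every good policy looks attractive to some head. The scheme was developed by Osband et al. (2016, 2018, 2019), and is typically run with a few tens of heads.

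Its theoretical support comes from a different algorithm, randomized least-squares value iteration (RLSVI), which redraws all the noise before every episode. Ensembles avoid this expense by drawing each perturbation once. But then the perturbations determine which data are collected, and the independence used to analyze RLSVI is lost. To our knowledge, it has been open whether the ensemble scheme has a $\sqrt K$ regret guarantee even in tabular MDPs, and how many heads such a guarantee would require.

We answer both questions. Our first result is that $\tilde O(S)$ heads suffice. A constant fraction of the heads is then optimistic at all times, however the data were collected. The leading term of the regret matches the bound of Agrawal et al. (2021), which uses fresh noise and clipping.

Our main result is that nearly $S$ heads are necessary. One might expect $m$ independent heads to be all pessimistic with probability $e^{-\Omega(m)}$, so that a logarithmic ensemble would do. We construct an MDP with $m\cdot\mathrm{polylog}(m)$ states in which, with high probability, all heads abandon an optimal action forever. The MDP leads the ensemble to keep sampling states where its average noise is positive, which erases that noise, and to stop early where it is negative. What remains is a pessimistic error shared by every head.

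**Map of the paper.** Section 2 discusses prior work and Section 3 defines the model. Sections 4 and 5 present the upper and lower bounds. Section 6 extends the lower bound to all noise levels. The proofs are in the appendices.

## 2 Related work

For RLSVI with fresh noise and $S_0$ states in each of $H$ layers, Russo (2019) proves regret $\tilde O(H^3S_0^{3/2}\sqrt{AK})$. Agrawal et al. (2021) obtain $\tilde O(H^{5/2}S_0\sqrt{AK})$ by clipping the values. Xiong et al. (2022) reach the minimax rate with a variant that draws a single fresh seed per episode. Our upper bound uses Russo's reduction of optimism to a linear inequality in the noise.

Persistent perturbations have been analyzed in linear bandits, under the name *ensemble sampling* (Lu and Van Roy, 2017). In dimension $d$, Janz et al. (2024) show that $O(d\log K)$ models give $\sqrt K$ regret. Janz et al. (2026) sharpen the regret bound, and Hwang and Oh (2026) reduce the ensemble size by occasionally redrawing the noise. From the first two of these papers we borrow the idea of controlling the fraction of optimistic models uniformly over directions. From the second we also take the use of Brownian motion on a geometric time grid.

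Janz et al. (2026) also prove that more than $d/2$ models are needed when the action set is the unit ball. This does not settle the tabular question. For instance, an $A$-armed bandit has dimension $A$, yet our Theorem 1 handles it with a number of heads independent of $A$.

Several algorithms for MDPs have guarantees with logarithmically many components, but they combine the components rather than follow one. Tiapkin et al. (2023) take a maximum inside the Bellman backup. Cassel and Rosenberg (2026) take a quantile and obtain minimax regret. Li et al. (2024) mix stored perturbations using a fresh Gaussian index. Our lower bound shows that independent heads need an exponentially larger ensemble.

Finally, adaptive sampling is known to bias sample means downwards (Nie et al., 2018; Shin et al., 2019). Our construction amplifies this effect. We measure the bias by differentiating in the mean, a standard device in sequential analysis.

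## 3 Our model and approach

### 3.1 Objective: regret

An MDP has $S$ states in total, split into $H$ nonempty layers. Each state has between $1$ and $A$ actions. Playing a *pair* $x=(s,a)$ yields a reward in $[0,1]$ with mean $r(x)$. The process then moves to a state $s'$ in the next layer with probability $P(s'|x)$, and terminates with the remaining probability.

Episode $t$ starts at a state $s^t$ drawn independently from a fixed distribution on the first layer. If the learner uses policy $\pi^t$ in this episode, its regret is
$$\mathrm{Reg}(K)=\sum_{t\le K}\big(V^*(s^t)-V^{\pi^t}(s^t)\big).$$

### 3.2 Algorithm: independent heads

*Ensemble RLSVI* has two parameters, the number of heads $m$ and the noise level $\sigma>0$. For each head $j$ and pair $x$, let $\xi^j_{x,0},\xi^j_{x,1},\dots$ be independent $\mathcal N(0,\sigma^2)$ variables. The first is the head's prior. The variable $\xi^j_{x,l}$ is added, once and for all, to the $l$-th reward observed at $x$.

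Suppose $x$ has been played $n=n(x)$ times, with rewards $r_l$ and next states $s'_l$. Least squares, regularized towards the prior, gives
$$Q^j(x)=\frac{\xi^j_{x,0}+\sum_{l=1}^n\big(r_l+\xi^j_{x,l}+V^j(s'_l)\big)}{n+1},\qquad V^j(s)=\max_aQ^j(s,a),$$
where termination has value $0$. In each episode, the algorithm draws a uniformly random head and follows its greedy policy. Each head performs the regression in Russo (2019, Algorithm 1), except that its noise is never redrawn.

We use the notation
$$\Xi^j_x(n)=\sum_{l=0}^n\xi^j_{x,l},\qquad g^j_x(n)=\frac{\Xi^j_x(n)}{\sigma\sqrt{n+1}},\qquad \omega(x)=\frac1{\sqrt{n(x)+1}}.$$
Let $\hat r(x)$ and $\hat P(\cdot|x)$ be the reward sum and the transition counts at $x$, each divided by $n(x)+1$. Then
$$Q^j(x)=\hat r(x)+\hat PV^j(x)+\sigma\,\omega(x)\,g^j_x(n(x)).\tag{1}$$

Throughout, $\Psi(z)=\Pr[\mathcal N(0,1)>z]$, and $c,C$ are positive absolute constants that may change from line to line.

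## 4 Efficient exploration with a linear number of heads

For deterministic counts, the variables $g^j_x$ are independent standard Gaussians. The actual counts depend on the noise of all heads, so we prove anti-concentration for all count vectors at once. Optimism involves only the $S$ pairs used by one optimal policy, which is why $A$ does not affect the ensemble size.

**Theorem 1.** *Let $K\ge3$, $\delta\in(0,\frac12)$ and $m\ge CS\ln(S\ln K/\delta)$. Put $\iota=\ln(20mS^2AK/\delta)$ and $\sigma=4H\sqrt{S\iota}$. In every MDP, with probability at least $1-\delta$,*
$$\mathrm{Reg}(K)=O\big(H^{3/2}S\sqrt{AK}\,\iota+H^3S^{5/2}A\,\iota^3\big).$$

**Remark.** With $S=HS_0$, the leading term is $\tilde O(H^{5/2}S_0\sqrt{AK})$. Taking $\delta=1/K$ gives the same bound in expectation with $O(S\ln(SK))$ heads.

## 5 Linear regret with fewer heads

**Theorem 2.** *There is an absolute constant $C_0$ with the following property. For every $m\ge C_0$ and $\sigma\in(0,e^m]$, there is an MDP with*
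$$S\le m\ln^{C_0}m,\qquad H\le\ln^{C_0}m,\qquad A=2$$
*and deterministic rewards in which, with probability at least $0.9$,*
$$\mathrm{Reg}(K)\ge K/K_0\quad\text{for all }K\ge K_0:=\big(m(\sigma+1/\sigma)\big)^{C_0}.$$

Here is the intuition. Suppose an action leads to a uniformly random one of $M$ states, each carrying noise of unit size. Averaging reduces the disagreement among the heads to $1/\sqrt M$, but it does not reduce a bias common to all heads. The ensemble's average noise at a state has size $1/\sqrt m$. If the MDP can react sharply to the sign of this average, it can create a bias of nearly that size. The bias then dominates once $M$ is somewhat larger than $m$.

The difficulty is that so small a signal barely changes how the heads vote. We amplify it with a gadget in which two groups of actions compete, each destroying the uncertainty that makes the other attractive.

**Parameters.** Let $m$ be large and $L=\ln m$. We write $\mathrm{polylog}$ for a factor of at most $L^C$. Asymptotic notation refers to $m\to\infty$, uniformly in $\sigma\le e^m$. Set
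$$\ell=\lceil L^5\rceil,\qquad \gamma=\tfrac1{20},\qquad \beta=\tfrac{19}{20},\qquad \eta=m^{-3/4},\qquad \rho=\frac2{\gamma^2\ell},\qquad p=\frac1{(2+\eta)\ell},$$
$$N=\lceil m^{100}(1+\sigma^2)\rceil,\qquad N'=\frac{\ell N}2,\qquad \Delta=\frac\sigma{\sqrt{\rho N}},\qquad T=\Big\lceil\frac{\ell^2N}{p\eta}\Big\rceil\le mN.$$

**Construction (gadget with parameter $|\theta|\le10^{-3}$).** There are two *sides*, $+$ and $-$, with $\ell$ indices each. Only the decision states have more than one action, and unspecified rewards are $0$.

- Each index $i$ has a *chain*: $\ell$ consecutive states, beginning in layer 2, followed by termination.
- Each side has a *probe* in layer 2, followed by termination. Probe $s_+$ pays $\mu=(1+2\theta)\Delta$, and probe $s_-$ pays $\Delta$.
- Each index $i$ has a *decision state* $s_i$ in layer 1. Action `stop` pays $3\Delta/2$ and terminates. Action `go` moves to the probe of its own side with probability $1/2$, to chain $i$ with probability $\gamma/2$, and to each chain of the opposite side with probability $\beta/(2\ell)$.
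- A *cleaning state* in layer 1 moves to a uniformly random chain.

An episode starts at each $s_i$ with probability $p$, and at the cleaning state with probability $p\ell\eta$.

Action `go` is suboptimal, and heads choose it mainly because of the noise in chain $i$. That chain is sampled mainly by the opposite side, so a side that gets ahead suppresses its rival. Eventually the cleaning state removes most of the noise from all chains, and the competition ends.

The next three lemmas concern one gadget, run on its own for $T$ episodes. Let $n_+$ be the resulting number of visits to $s_+$.

**Lemma 3 (Freezing).** *There are $n_{\min}=cN'$ and $n_{\max}=\lceil CLN'\rceil\ge 2LN'$ such that, for each $\theta$, the following holds with probability at least $1-m^{-3}$. We have $n_{\min}\le n_+\le n_{\max}$, and no head ever again prefers `go` at a decision state, however the counts increase afterwards.*

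**Lemma 4 (Sharp threshold).** *There is $\varepsilon$ with $1\le\varepsilon\sqrt m\le\mathrm{polylog}$ such that, with probability at least $1-m^{-3}$, we have $n_+\ge1.34\,LN'$ if $\theta=\varepsilon$, and $n_+\le1.28\,LN'$ if $\theta=-\varepsilon$.*

The algorithm cannot distinguish a shift in $\mu$ from a shift in the average of its own noise. Hence the sharp threshold implies a large bias. Let $n^*=\min(n_+,n_{\max})$ and define
$$Y^j(k)=\frac{\Xi^j_{s_+}(n^*+k)}{1+\max(n^*,n_{\min})+k},\qquad \Lambda=\varepsilon\sqrt m\,L^{12},\qquad b=\frac\Delta{\Lambda\sqrt m}.$$
On the event of Lemma 3, $Y^j(k)$ is the noise term of head $j$ at $s_+$ after $k$ further visits.

**Lemma 5 (Bias).** *There is $\theta\in[-\varepsilon,\varepsilon]$ such that, for all heads $j$, integers $0\le k\le n_{\min}/\Lambda$ and $\lambda>0$,*
$$\mathbb E\,Y^j(k)\le-b,\qquad \Pr\big[|Y^j(k)|>\lambda\Delta\big]\le2e^{-\lambda^2/2}.$$

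**The full MDP.** Take $M=\lceil m\Lambda^3\rceil$ copies of the gadget with this $\theta$, and add a *root* state in layer 1. At the root, `go` pays $0$ and moves to the probe $s_+$ of a uniformly random gadget. Action `stop` pays $\mu-b/2$ and terminates. An episode starts at the root with probability $p_0=1/(mMT)$, and otherwise in a uniformly random gadget.

At the root, `go` is optimal. We show in Appendix C that it is nevertheless played only a bounded number of times.

## 6 Robustness

Theorem 2 fixes $m$ and $\sigma$ and lets $K$ grow. Tuning them to $K$ does not restore the $\sqrt K$ rate.

**Theorem 6.** *There are absolute constants $\alpha,C>0$ with the following property. For all $S\ge C$, $m\le S/\ln^CS$, $\sigma>0$ and $K\ge1$, some MDP with at most $S$ states and $A=2$ has*
$$\mathbb E\,\mathrm{Reg}(K)\ge K^{1/2+\alpha}/S^C.$$

Thus, when $K$ is a sufficiently large power of $S$, the smallest ensemble that guarantees regret $\mathrm{poly}(S)\cdot\tilde O(\sqrt{AK})$ has size $\tilde\Theta(S)$.

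## 7 Conclusions

Independent heads with persistent noise do explore efficiently, but in the worst case they need about one head per state. The obstacle is an error that the heads come to share through the data they collect.

Our results concern tabular heads with a zero-mean Gaussian prior whose variance equals that of the reward perturbations. The lower bound is asymptotic, its exponents are not optimized, and its instance contains states with a single action. We also leave open whether this algorithm can attain the minimax dependence on $S$ and $H$.

## Appendix A: Additional preliminaries

We draw the rewards, transitions and perturbations of each pair in advance, and reveal them one visit at a time. Ties between actions have probability zero. We may write $\Xi^j_x(n)=\sigma B^j_x(n+1)$ for independent standard Brownian motions $B^j_x$. By reflection and time inversion, for all $a,\lambda>0$,
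$$\Pr\Big[\sup_{t\le a}B(t)\ge\lambda\sqrt a\Big]=\Pr\Big[\sup_{t\ge a}\frac{B(t)}t\ge\frac\lambda{\sqrt a}\Big]=2\Psi(\lambda)\le e^{-\lambda^2/2}.\tag{2}$$

**Lemma 7.** *Fix $d$ pairs, $T\ge3$ and $\delta\le\frac12$. Let $\chi=d\ln(md\ln T/\delta)$. With probability at least $1-\delta$, for all $\mathbf n\in\{0,\dots,T\}^d$, unit vectors $\mathbf a\in\mathbb R^d$ and $z\in\mathbb R$,*
$$\Big|\tfrac1m\#\{j:\langle\mathbf a,g^j(\mathbf n)\rangle>z\}-\Psi(z)\Big|\le C\Big(\sqrt{\Psi(z)\chi/m}+\chi/m\Big),$$
*where $g^j(\mathbf n)=(g^j_x(n_x))_x$.*

*Proof.* Let $q=100\,md\ln T/\delta$ and $\lambda=4\sqrt{\ln q}$. Cover $[1,T+1]$ by a grid $t_k=(1+q^{-4})^k$ with at most $q^5$ points. By (2) and a union bound, with probability at least $1-\delta/2$, all $md$ Brownian motions satisfy, for all $k$,
$$|B(t_k)|\le\lambda\sqrt{t_k},\qquad \sup_{t_k\le t\le t_{k+1}}|B(t)-B(t_k)|\le\lambda\sqrt{t_k}/q^2.$$
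On this event, rounding each $n_x+1$ down to the grid moves $g^j(\mathbf n)$ by at most $1/q$ in norm, and the rounded vector has norm at most $q$. Also round $\mathbf a$ to a $q^{-2}$-net of the sphere. In total, the inner product changes by at most $2/q\le1/m$.

It therefore suffices to consider rounded counts, rounded directions, and thresholds in $\frac1m\mathbb Z\cap[-2q,2q]$. Since $\Psi$ is $1$-Lipschitz, this costs an additive $O(1/m)$; more extreme thresholds follow by monotonicity. There are $q^{O(d)}=e^{O(\chi)}$ such triples. For each of them the count is binomial with success probability $\Psi(z)$. Bernstein's inequality and a union bound finish the proof. ∎

## Appendix B: The upper bound (Theorem 1)

**High-probability events.** Fix an optimal policy $\pi^*$. With probability at least $1-\delta/2$, the following hold in all $K$ episodes, for all $j,x,s'$.

1. $|g^j_x(n(x))|\le\sqrt{2\iota}$.
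2. $(\hat r-r+(\hat P-P)V^*)(x)\ge-2H\sqrt\iota\,\omega(x)$.
3. $|\hat r(x)-r(x)|+H\|\hat P(\cdot|x)-P(\cdot|x)\|_1\le CH\sqrt{S\iota}\,\omega(x)$.
4. $\hat P(s'|x)\le(1+1/H)P(s'|x)+2H\iota\,\omega(x)^2$.
5. For every nonzero $\mathbf a$ supported on the $S$ pairs of $\pi^*$, at least $m/4$ heads have $\langle\mathbf a,g^j\rangle>\|\mathbf a\|_2/2$.

Items 1–4 follow from the Gaussian tail bound and the inequalities of Hoeffding and Bernstein, with a union bound over counts. Item 3 also takes a union bound over $2^S$ sign vectors. Item 5 is Lemma 7, because $\Psi(1/2)>0.3$.

**Optimism.** Fix an episode, and evaluate all values at its initial state. Let $V^{j,\pi}$ be the value of $\pi$ under transitions $\hat P$ and rewards $\hat r+\sigma\omega g^j$. By (1), the greedy policy $\pi_j$ of head $j$ maximizes $V^{j,\pi}$. Let $\hat d^\pi(x)$ be the probability that $\pi$ plays $x$ under $\hat P$. Unrolling the Bellman equations gives
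$$V^{j,\pi}-V^\pi=\sum_x\hat d^\pi(x)\big(\sigma\omega g^j+\hat r-r+(\hat P-P)V^\pi\big)(x).\tag{3}$$
Take $\pi=\pi^*$ and $\mathbf a=\hat d^{\pi^*}\omega$. By item 2 and $\|\mathbf a\|_1\le\sqrt S\|\mathbf a\|_2$, the right side is at least $\sigma(\langle\mathbf a,g^j\rangle-\|\mathbf a\|_2/2)$. By item 5, at least $m/4$ heads are optimistic, in the sense that $V^{j,\pi_j}\ge V^*$.

**Regret in one episode.** We use the standard comparison with an optimistic sample (Agrawal and Goyal, 2013). Let $W^\pi=\sum_x\hat d^\pi(x)\omega(x)$ and $e_j=C\sigma\sqrt\iota\,W^{\pi_j}$. By (3) and items 1 and 3, $|V^{j',\pi_j}-V^{\pi_j}|\le e_j$ for all heads $j,j'$. If $j$ is optimistic and $J$ is the chosen head, then
$$V^*\le V^{j,\pi_j}\le V^{J,\pi_j}+2e_j\le V^{J,\pi_J}+2e_j\le V^{\pi_J}+e_J+2e_j.$$
Averaging over the optimistic heads, the regret of the episode is at most $e_J+\frac8m\sum_je_j$.

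**Wrapping up.** Every sum of $\omega$ along a trajectory is at most $H$. So item 4 and backward induction over the layers, as in Azar et al. (2017), give
$$W^\pi\le(1+1/H)^H\,\mathbb E^\pi[Z],\qquad Z=\sum_{x\text{ played}}\big(\omega(x)+2SH^2\iota\,\omega(x)^2\big),$$
where the expectation is over one episode in the true MDP. Let $Z_t$ be the realized value of $Z$ in episode $t$. Summing over the visits to each pair,
$$\sum_tZ_t\le2\sqrt{SAHK}+2S^2AH^2\iota(1+\ln K).$$

For adapted variables $Z_t\in[0,R]$, with probability at least $1-\delta/4$ the conditional expectations sum to at most $2\sum_tZ_t+2R\ln(4/\delta)$. This follows from $\mathbb E e^{-Z/R}\le e^{-\mathbb EZ/(2R)}$ and Markov's inequality. Apply it twice with $R=3SH^3\iota$, conditioning on the past and the initial state, once with the chosen head and once without. Since $H\le S$,
$$\mathrm{Reg}(K)\le C\sigma\sqrt\iota\,\big(\sqrt{SAHK}+S^2AH^2\iota^2\big).\qquad∎$$

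## Appendix C: The lower bound (Theorem 2)

### C.1 The dynamics of one gadget

We rescale time so that $\lfloor N\tau/p\rfloor$ episodes have been played at time $\tau$. The run ends at $\bar\tau=pT/N=\ell^2/\eta+o(1)\le m$.

Let $\nu_i=n(s_i,\texttt{go})/N$, and let $f_i$ be the fraction of heads that prefer `go` at $s_i$. Let $\nu_i^{\rm own}$ and $\nu_i^{\rm opp}$ be the averages of $\nu$ over the side of $i$ and over the opposite side. Put
$$y_i=\gamma\nu_i+\beta\nu_i^{\rm opp}+\eta\tau.$$

**High-probability events.** With probability at least $1-m^{-3}$, the following three events hold. We assume them until the end of Section C.2.

**(E1)** The conclusion of Lemma 7 holds for all pairs of the gadget, with $\delta=m^{-4}$. Since $\ln T\le3m$, we have $\chi\le\mathrm{polylog}$.

**(E2)** At all times, the following are accurate to within $Nm^{-44}$.

| Count | Nominal value |
|---|---|
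| plays of $(s_i,\texttt{go})$ | $N\int_0^\tau f_i$ |
| plays of $(s_i,\texttt{stop})$ | $N(\tau-\nu_i)$ |
| visits to chain $i$ | $Ny_i/2$ |
| visits to the probe on the side of $i$ | $N'\nu_i^{\rm own}$ |
| transitions from $x$ to $s'$ | $n(x)P(s'\mid x)$ |

Indeed, up to rounding, each error is a sum of $\mathrm{polylog}$ many martingales with increments bounded by $1$ and at most $mN$ steps. Azuma's maximal inequality keeps each of them below $Nm^{-45}$.

**(E3)** For all $j,x$ and both $n'=cN$ and $n'=\ell^2N/3$, we have $\sup_{n\ge n'}|\Xi^j_x(n)|/(n+1)\le5\sigma\sqrt{L/n'}$. This follows from (2), for any fixed $c$.

Define $F_i$ by
$$\frac1{F_i}=\frac1{y_i}+\rho\Bigg(\frac1{\nu_i}+\frac1{\tau-\nu_i}+\frac1{2\ell\nu_i^{\rm own}}+\frac{\beta^2}{2\ell}\sum_{i'\text{ opposite}}\frac1{y_{i'}}\Bigg),\tag{4}$$
with $F_i=0$ if some denominator is nonpositive. Let $z_i=\kappa_i\sqrt{F_i}$, where $\kappa_i=1-\theta$ on side $+$ and $\kappa_i=1$ on side $-$. Finally, let
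$$\psi_i(\tau)=\begin{cases}1/2,&\tau<1/m,\\ \Psi(z_i(\tau)),&\tau\ge1/m,\end{cases}\qquad U_i(\tau)=\int_0^\tau\psi_i.$$

**Claim 8.** *At all times, $|f_i-\psi_i|\le C(\sqrt{\psi_i\chi/m}+\chi/m)$.*

*Proof.* All states after $s_i$ have a single action. So by (1),
$$Q^j(s_i,\texttt{go})-Q^j(s_i,\texttt{stop})=\langle\mathbf a,g^j\rangle-a_0,$$
where $\mathbf a$ and $a_0$ depend on the data but not on $j$, and $|a_0|\le2\Delta$. By (E1), the claimed bound holds with $\Psi(\hat z)$ in place of $\psi_i$, where $\hat z=a_0/\|\mathbf a\|_2$. We show that $|\hat z-z_i|\le2m^{-4}$.

Suppose first that $\min(\nu_i,\tau-\nu_i)\le m^{-10}$. Then $F_i\le m^{-10}/\rho$. The noise of the less played action at $s_i$ gives $\|\mathbf a\|_2\ge\sigma m^5/\sqrt{3N}$. So both $z_i$ and $|\hat z|$ are at most $m^{-4}$.

Otherwise, every count entering $\mathbf a$ and $a_0$ has nominal value at least $Nm^{-11}$. By (E2), up to relative error $O(m^{-33})$, we have $a_0=\kappa_i\Delta$ and
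$$\|\mathbf a\|_2^2=\frac{\sigma^2}N\Bigg(\frac1{\nu_i}+\frac1{\tau-\nu_i}+\frac{(1/2)^2}{\ell\nu_i^{\rm own}/2}+\ell\,\frac{(\gamma/2)^2}{y_i/2}+\sum_{i'\text{ opposite}}\ell\,\frac{(\beta/(2\ell))^2}{y_{i'}/2}\Bigg)=\frac{\Delta^2}{F_i}.$$
The five terms come from `go`, `stop`, the probe, chain $i$ and the opposite chains. Since $z_i\le m$, the bound on $|\hat z-z_i|$ follows.

This proves the claim for $\tau\ge1/m$. For $\tau<1/m$ we have $F_i\le y_i\le3/m$, so $|\Psi(z_i)-1/2|=O(m^{-1/2})$, which is within the stated error. ∎

Fix one index on each side, and let $u,w$ be their functions $U_i$. Write $\tau^\circ=\min(\tau,\sqrt\tau)$.

**Claim 9.** *There is $\zeta\le\mathrm{polylog}/\sqrt m$, independent of $\theta$, such that for all $\tau\in[1/m,\bar\tau]$:*

*(a) $\nu_i\le2\tau/3$, $\ y_i\le\tau$, and $c\min(\tau,1)\le U_i\le\min(\tau/2,CL)$;*

*(b) $|\nu_i-U_{i'}|\le\zeta\tau^\circ=o(1)$ whenever $i,i'$ are on the same side;*

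*(c) $\min(\tau,1/\eta)\le Ce^{0.55\max(u,w)}$.*

*Proof.* Claim 8, (E2) and Cauchy–Schwarz give
$$|\nu_i-U_i|\le C\sqrt{\chi\tau U_i/m}+C\chi\tau/m+m^{-44}.\tag{5}$$

(a) Since $\psi_i\le1/2$, we have $U_i\le\tau/2$. Then (5) gives $\nu_i\le2\tau/3$, and so $F_i\le y_i\le\tau$. Hence $\psi_i\ge\Psi(2)$ until time $1$, which gives the lower bound on $U_i$.

For the upper bound, $\chi\bar\tau/m=o(1)$, so (5) gives $\nu_i\ge U_i/2-1$. In (4) we have
$$y_i\ge\gamma\nu_i,\qquad \tau-\nu_i\ge\nu_i/2,\qquad \ell\nu_i^{\rm own}\ge\nu_i,\qquad y_{i'}\ge\beta\nu_i/\ell.$$
Therefore $F_i\ge\nu_i/500$. Once $U_i$ exceeds a suitable constant times $L$, we have $\psi_i\le m^{-2}$, and $U_i$ gains less than $1$ in the remaining time.

(b) By (a) and (5), $|\nu_i-U_i|\le\zeta\tau^\circ/3$ for some $\zeta\le\mathrm{polylog}/\sqrt m$. Note that $\zeta\tau^\circ\le\mathrm{polylog}\cdot m^{-1/8}$.

For indices on the same side, the expressions (4) differ only through the term $1/y_i+\rho/\nu_i+\rho/(\tau-\nu_i)$, which is the same function of $\nu_i$ for all of them. On $(0,2\tau/3]$ its derivative is at most $(9\rho-\gamma)/\tau^2<0$. Thus $\nu_i>\nu_{i'}$ implies $\psi_i\le\psi_{i'}$.

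The difference $U_i-U_{i'}$ is zero at time $1/m$, and it cannot increase while it exceeds $2\zeta\tau^\circ/3$. As $\tau^\circ$ is increasing, it never exceeds this bound. Part (b) follows.

(c) Let $v=\max(u(\tau),w(\tau))$. At all times in $[1/m,\min(\tau,1/\eta)]$, part (b) gives $F_i\le y_i\le v+2$. Since $\Psi(z)\ge ce^{-0.54z^2}$ for $z\ge0$, we obtain $v\ge c\min(\tau,1/\eta)\,e^{-0.545v}$. ∎

*Proof of Lemma 3.* The bounds on $n_+$ follow from Claim 9(a,b) and (E2). For the same reasons, at time $\bar\tau$ each probe and each action at a decision state has count at least $cN$. Each chain has count at least $\ell^2N/3$, since $y_i\ge\eta\bar\tau\ge\ell^2$.

These lower bounds persist as the counts grow. By (E3), the total noise in either $Q$-value at $s_i$, including the $\ell$ terms along a chain, is from then on
$$O\big(\sigma\sqrt{L/N}\big)=O\big(\Delta\sqrt{\rho L}\big)=o(\Delta).$$
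Hence $Q^j(s_i,\texttt{go})<1.1\Delta$ and $Q^j(s_i,\texttt{stop})>1.4\Delta$ for every head $j$. ∎

### C.2 Proof of Lemma 4

**Reduction to two variables.** Consider times $\tau\in[1/m,L^2/\eta]$. Let $F(u,w)$ be the value of $F_i$ when $\nu$ equals $u$ throughout the side of $i$ and $w$ throughout the other side:
$$\frac1{F(u,w)}=\frac1{\gamma u+\beta w+\eta\tau}+\rho\Big(\frac{1+1/(2\ell)}u+\frac1{\tau-u}+\frac{\beta^2/2}{\gamma w+\beta u+\eta\tau}\Big).$$

A function of the form $(\sum_ka_k/t_k)^{-1}$, with positive $a_k$ and $t_k$, has $k$-th partial derivative in $[0,1/a_k]$. So $F_i$ is $\mathrm{polylog}$-Lipschitz in $\nu\in[0,2\tau/3]^{2\ell}$. By Claim 9(b), the values $F_i$ at our two fixed indices are within $\zeta_1\tau^\circ/3$ of $F(u,w)$ and $F(w,u)$. Here $1\le\zeta_1\sqrt m\le\mathrm{polylog}$, and $\zeta_1$ does not depend on $\theta$. We set
$$\varepsilon=L^2\zeta_1.$$

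On the square of values $(u,w)$ allowed by Claim 9(a), the first denominator of $1/F$ is at most $O(L^2)$ times each of the others. Since $\rho L^4=o(1)$, on this square
$$F(u,w)=(1-o(1))(\gamma u+\beta w+\eta\tau),\qquad\nabla F=(\gamma,\beta)+o(1).$$
Writing $D=u-w$, we conclude that
$$F(w,u)-F(u,w)=(0.9+o(1))D,\qquad F(w,u)\ge w/40.\tag{6}$$

**Growth of the lead.** Let $\theta=\pm\varepsilon$. Choose the labels so that $u$ belongs to the side with the smaller $\kappa_i$. This is side $+$ if $\theta=\varepsilon$, and side $-$ otherwise. The two values of $\kappa_i^2$ differ by at least $\varepsilon$.

Let $z_u,z_w$ be the values $z_i$ at the two fixed indices, and put $\Gamma=z_w^2-z_u^2$. By (6),
$$\Gamma\ge0.9D-0.05|D|+\varepsilon w/40-\zeta_1\tau^\circ.$$
If $D>1$, then $\zeta_1\tau^\circ=o(1)\le0.01D$. If $D\le1$, then $\tau^\circ\le CL\,we^{0.3w}$. For $\tau\le1$ this follows from Claim 9(a). For $\tau>1$ it follows from $w\ge c$, $\ \tau\le L^2\min(\tau,1/\eta)$ and Claim 9(c). In all cases,
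$$\Gamma\ge0.9D-0.06|D|+\frac{\varepsilon w}{40}-\frac CL\,\varepsilon we^{0.3w}.\tag{7}$$

The function $\Psi(z)e^{z^2/2}$ is decreasing. So whenever $\Gamma\ge0$, the time derivatives satisfy $u'/w'\ge e^{\Gamma/2}$, and hence
$$D'\ge w'\,\Gamma/2.\tag{8}$$

Let $w_0=w(1/m)=1/(2m)$, and define the barrier
$$h(w)=\frac\varepsilon{40}\Big(e^{0.4(w-w_0)}-1-0.4(w-w_0)\Big).$$
For $w\ge w_0$ it satisfies
$$h\ge0,\qquad 0\le\frac{dh}{dw}\le0.4h+0.004\,\varepsilon w,\qquad \varepsilon we^{0.3w}\le C(h+\varepsilon w).$$

At any time with $D=h(w)$, half of the right side of (7) is at least
$$0.42h+0.0125\,\varepsilon w-o(1)(h+\varepsilon w)\ \ge\ \frac{dh}{dw}+0.004\,\varepsilon w.$$
The right side of (7) is continuous in time. So $\Gamma/2\ge dh/dw\ge0$ on a neighborhood of such a time, and by (8) the function $D-h(w)$ is nondecreasing there. Since $D=h(w)=0$ at time $1/m$, it follows that $D\ge h(w)$ on all of $[1/m,L^2/\eta]$.

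**The final counts.** Claim 9(a) gives $h(w)\le D\le CL$. Since $\varepsilon\ge m^{-1/2}$, at time $L^2/\eta$ we have
$$w\le1.25L+O(\ln L)\le1.26L.$$
After this time, $y_i\ge L^2$ and all other denominators in (4) are at least $c$. So $F_i\ge L^2/2$ and $\psi_i\le e^{-cL^2}$. Therefore $w(\bar\tau)\le1.27L$.

On the other hand, Claim 9(c) gives $\max(u,w)\ge0.75L/0.55-C\ge1.35L$ at time $\bar\tau$. Hence $u(\bar\tau)\ge1.35L$. Claim 9(b) and (E2) turn these two bounds into the stated bounds on $n_+$. ∎

### C.3 Proof of Lemma 5

We omit the subscript $s_+$. The parameter $\theta$ affects the run only through the perturbed rewards $\mu+\xi^j_l\sim\mathcal N(\mu,\sigma^2)$, for $l\ge1$. Given all other randomness, $n^*$ is a bounded stopping time for this sequence of $m$-vectors.

Put $\varphi(n)=1/(1+\max(n,n_{\min}))$ and $\Phi(\theta)=\mathbb E_\theta\,\varphi(n^*)$. Lemma 4 gives
$$\Phi(\varepsilon)-\Phi(-\varepsilon)\le-\frac c{LN'}.$$
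Differentiate the Gaussian density of the first $n_{\max}$ vectors, using $d\mu/d\theta=2\Delta$. The terms with $l>n^*$ have conditional mean zero, and the heads are exchangeable. So for every $j$,
$$\Phi'(\theta)=\frac{2\Delta m}{\sigma^2}\,\mathbb E_\theta\big[\varphi(n^*)\,(\Xi^j(n^*)-\xi^j_0)\big].$$
By the mean value theorem and $\sigma^2=\rho N\Delta^2$, some $\theta\in[-\varepsilon,\varepsilon]$ satisfies
$$\mathbb E\,Y^j(0)\le-\frac{c\,\sigma^2}{\Delta m\varepsilon LN'}+\frac\sigma{n_{\min}}\le-\frac{c\,\Delta}{m\varepsilon L^{11}}\le-2b.$$

Now let $0\le k\le n_{\min}/\Lambda$, and let $\bar\Xi=\frac1m\sum_j\Xi^j$. The $k$ increments after the stopping time have conditional mean zero. Using exchangeability again,
$$\mathbb E\,Y^j(k)=\mathbb E\,\frac{\bar\Xi(n^*)}{1+\max(n^*,n_{\min})+k}.$$
The walk $\bar\Xi$ has step variance $\sigma^2/m$, and $\sigma\sqrt{n_{\max}}/n_{\min}=o(\Delta)$. Hence
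$$\big|\mathbb E\,Y^j(k)-\mathbb E\,Y^j(0)\big|\le\frac k{n_{\min}^2}\,\mathbb E\max_{n\le n_{\max}}|\bar\Xi(n)|\le\frac\Delta{\Lambda\sqrt m}=b.$$
Finally, $|Y^j(k)|\le\max_{n\le2n_{\max}}|\Xi^j(n)|/n_{\min}$, so (2) gives the tail bound. ∎

### C.4 Finishing the proof of Theorem 2

The full MDP has $O(M\ell^2)\le m\cdot\mathrm{polylog}$ states and $\ell+1$ layers. Every event asserted below has probability $1-o(1)$, and we work on their intersection.

**The gadgets freeze first.** Give each gadget its own independent sequence of initial states and chosen heads. This defines $M$ independent isolated runs, with variables $Y^j_G(k)$ for gadget $G$.

Among the first $2MT$ episodes, none starts at the root and at least $T$ start in each gadget. So each gadget follows its isolated run for $T$ episodes. By Lemma 3 and a union bound, all gadgets freeze. Afterwards, the probes are visited only from the root.

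Let $n_1=\lceil10^4L\sigma^2/b^2\rceil$. Since $\sigma^2/b^2=\rho Nm\Lambda^2$, we have
$$N\le n_1\le m^2N,\qquad \frac Nm\le\frac{n_1}M\le\frac{n_{\min}}{20\Lambda}.$$
By (2), once an action at the root has been played $n_1$ times, its own noise term stays below $b/20$ in absolute value, in every head.

**All heads become pessimistic.** Suppose `go` has been played $n$ times at the root, and $k_G$ of these plays led to gadget $G$. By (1),
$$Q^j(\text{root},\texttt{go})\le\mu+\frac b{20}+\sum_G\frac{k_G}{n+1}\,Y^j_G(k_G)\qquad\text{for }n\ge n_1.\tag{9}$$
We bound the sum uniformly over $n\in[n_1,10n_1]$, using three facts. Let $k_0=\lfloor N/m^4\rfloor$.

- By Azuma's maximal inequality, $|k_G-n/M|\le Nm^{-45}$ for all $G$ and all such $n$. In particular, $k_G/(n+1)=(1+O(m^{-2}))/M$.
- Apply (2) to the probe walks on $[0,2n_{\max}]$ and on each of its $\mathrm{poly}(m)$ blocks of length $k_0$. For all $j,G$ and all $k,k'\le n_{\min}/\Lambda$ with $|k-k'|\le2k_0$, this gives $|Y^j_G(k)|\le C\Delta\sqrt L$ and $|Y^j_G(k)-Y^j_G(k')|\le\Delta/m$.
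- The gadgets are independent. So by Lemma 5 and sub-Gaussian concentration, for all $j$ and all $\mathrm{poly}(m)$ multiples $k$ of $k_0$ in $[0,n_{\min}/\Lambda]$,
$$\frac1M\sum_GY^j_G(k)\le-b+C\Delta\sqrt{L/M}=-b+o(b).$$

In (9), replace each weight by $1/M$, and each argument $k_G$ by the largest multiple of $k_0$ not exceeding $n/M$. The total error is $O(\Delta/m)=o(b)$. Therefore
$$Q^j(\text{root},\texttt{go})\le\mu-0.9b\qquad\text{for all heads }j\text{ and all }n\in[n_1,10n_1].\tag{10}$$

**The ensemble locks in.** If `stop` has been played at least $n_1$ times at the root, every head values it above $\mu-0.6b$. For smaller counts, Lemma 7 with $d=1$ shows that at least $m/4$ heads have $\Xi^j\ge\sigma/2\ge\mu$ at this pair. These heads value `stop` at least at its true reward $\mu-b/2$.

Suppose the count of `go` reaches $n_1$, and consider the next $9n_1$ visits to the root. By (10), at least a quarter of the heads prefer `stop` at each of them. By Azuma's inequality, `stop` is played at least $n_1$ times during these visits. At their end, the count of `go` is at most $10n_1$, and all heads prefer `stop`. The estimates for `go` then never change again. Hence `go` is played at the root at most $10n_1$ times in total.

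By Chernoff bounds, for all $K\ge40n_1/p_0$ simultaneously, at least $p_0K/2$ of the first $K$ episodes start at the root. Each play of `stop` there has regret $b/2$. So
$$\mathrm{Reg}(K)\ge\frac b2\Big(\frac{p_0K}2-10n_1\Big)\ge\frac{bp_0K}8.$$
Both $40n_1/p_0$ and $8/(bp_0)$ are at most $(m(\sigma+1/\sigma))^{C_0}$ for a large enough absolute constant $C_0$. ∎

## Appendix D: All noise levels (Theorem 6)

Take $C_0$ from Theorem 2, enlarged if necessary, and let $\alpha=1/(4C_0)\le0.1$. Let $\mathcal B$ be the one-state MDP whose two actions pay $1$ and $1/2$ deterministically. There are four cases.

**Case 1: $\sigma\ge K^\alpha$.** Let $a=K^{\alpha-1/2}/(2\sqrt m)$, and compare the one-state MDPs with rewards $(a,0)$ and $(0,a)$. The algorithm uses each reward only through its $m$ perturbed copies. So the KL divergence between the two laws of its action sequence is at most $Kma^2/(2\sigma^2)\le1/8$. By Pinsker's inequality, one of the two MDPs has expected regret at least $3aK/8$.

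**Case 2: $m\le\max(C_0,\alpha\ln K)$.** In $\mathcal B$, suppose that each head has prior below $-2\sigma$ on the better action, while its noise term on the worse action stays above $-2\sigma$ forever. Then the better action is never played. By (2), this event has probability at least
$$\big(\Psi(2)(1-2\Psi(2))\big)^m\ge50^{-m}\ge cK^{-4\alpha}.$$
The expected regret is therefore at least $cK^{1-4\alpha}\ge cK^{1/2+\alpha}$.

**Case 3: $m\ge C_0$ and $\sigma\le1/m$.** In $\mathcal B$, by (2), all noise terms stay below $1/8$ in absolute value with probability at least $0.9$. The worse action is played first with probability $1/2$. If both events occur, it is played forever. The expected regret is at least $K/5$.

**Case 4: all other parameters.** Now $m\ge C_0$ and $1/m\le\sigma\le K^\alpha\le e^m$. Theorem 2 applies with $K_0\le(2m^2)^{C_0}K^{1/4}$, and its MDP has at most $S$ states. If $K\ge K_0$, the expected regret is at least $0.9K^{3/4}/(2m^2)^{C_0}$. Otherwise $K^{3/4}\le(2m^2)^{C_0}$, and the expected regret $1/4$ of the first episode in $\mathcal B$ suffices.

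Since $m\le S$, each case gives the stated bound for a large enough $C$. ∎
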